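\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the invasion criterion]{Exclusion and protected polymorphisms in stochastic environments: a short proof of the invasion criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two morphs that compete in a randomly fluctuating landscape and differ in how they divide their time among its patches. Evans, Hening and Schreiber proved that the signs of two invasion rates decide whether one morph excludes the other or the pair settles into a stationary distribution. We give a short, self-contained proof of both assertions. Exclusion is read off from the solution formula for the logistic equation. Coexistence follows from one identity: in the Euclidean norm defined by the inverse of the competition matrix, the log-abundances of two populations exposed to the same environment never move apart. The proof needs no analysis of invariant measures on the boundary, no persistence theory and no Harris recurrence. We also determine exactly which degenerate environments the coexistence theorem tolerates.
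\end{abstract}

\maketitle

\section{Introduction}

Heritable differences in habitat preference occur in many species, and competition within habitats can maintain them \citep{JH91}. The usual test for whether two such morphs will both persist is to ask whether each increases when it is rare and the other is established. If so, the polymorphism is called protected \citep{Prout68}. This test looks only at states in which one morph is nearly absent, so its predictions about the long run need justification, especially when the environment fluctuates.

\citet{EHS15} supplied the justification for a diffusion model of patch selection. Their main result has two parts. A morph with a negative invasion rate is displaced by a persistent resident (their Theorem~4.1), and two morphs with positive invasion rates converge to a unique stationary distribution (their Theorem~4.2). They prove the first part with comparison theorems based on local times and with the ergodic theory of one-dimensional diffusions. For the second, following \citet{SBA11}, they show that limits of random occupation measures are stationary, rule out limits carried by the boundary of the quadrant, and then apply results on positive transition densities and Harris recurrence.

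Later work has greatly enlarged the class of models that can be treated. \citet{NY17} handled competition models with more general noise by estimating excursions near the boundary. \citet{HN18} and \citet{Ben18} built general theories of persistence on the growth rates under boundary invariant measures, and obtained exponential rates of convergence. \citet{BHT26} added general criteria for convergence in distribution when a species is lost. The shortest derivation of the coexistence theorem that we know is that of \citet{RO26}, who treats Volterra--Lyapunov stable systems of any dimension with nondegenerate noise. It consists of verifying the hypothesis of the persistence theorem of \citet{HN18}, and so rests on the proof of that theorem. All of these arguments pass through the ergodic behavior of the process on the boundary. Is this necessary for the patch-selection model?

We show that it is not. Competition between the morphs is described by a symmetric matrix $A$, and mutual invasibility makes $A$ positive definite. If log-abundances are measured in the norm $\|z\|^2=z\cdot A^{-1}z$, then the matrix cancels from the computation of how distances change. Applied to the distance from a fixed equilibrium, this computation produces a stationary distribution. Applied to the distance between two solutions, it yields uniqueness and convergence. For nondegenerate noise, the only tools needed beyond basic probability are It\^o's formula, Girsanov's theorem, Pinsker's inequality and Birkhoff's ergodic theorem.

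Several ingredients have precedents. The use of symmetry in competition equations goes back to \citet{Mac70}. Contraction in logarithmic coordinates was studied by \citet{Leh20} for stochastic replicator dynamics in the Aitchison metric, and by \citet{JCB20} for deterministic mutualistic Lotka--Volterra systems. Exchanging a displacement of the initial state for a change of measure is an idea of \citet{Bis84} and \citet{ATW06}. In the exclusion proof we keep the linear combination of log-abundances that \citet{EHS15} take from \citet{LWW11}, and we use the time reversal of \citet{Duf90}. What is new, to our knowledge, is the observation that the norm given by $A^{-1}$ reduces the coexistence theorem to these standard devices.

Section~2 introduces the model and proves the identity. Section~3 states the two theorems, and Section~4 discusses the scope of the method. The theorems are proved in Appendices~A and~B. Appendix~C treats coexistence under degenerate noise, which the ellipticity argument of \citet{EHS15} does not reach. There, and only there, we also use H\"ormander's theorem.

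\section{The dimorphic model in logarithmic coordinates}

The landscape has $n$ patches. Patch $i$ has intrinsic growth rate $\mu_i\in\R$ and strength of competition $\kappa_i>0$. The growth rates are perturbed by an $n$-dimensional Brownian motion $E$ with covariance matrix $\Sigma$. A \textbf{patch-selection strategy} is a probability vector that lists the fractions of time spent in the patches. Given two strategies $\alpha$ and $\beta$, put
\[
a:=\sum_i\kappa_i\alpha_i^2,\qquad b:=\sum_i\kappa_i\beta_i^2,\qquad c:=\sum_i\kappa_i\alpha_i\beta_i,\qquad
A:=\begin{pmatrix}a&c\\ c&b\end{pmatrix}.
\]
Then $a,b>0$, $c\ge0$ and, by the Cauchy--Schwarz inequality, $c^2\le ab$. Let $W=(W^1,W^2):=(\alpha\cdot E,\beta\cdot E)$, and write $C$ for the covariance matrix of this planar Brownian motion. The abundances of the two morphs start in $\R_{++}^2:=(0,\infty)^2$ and satisfy
\begin{equation}\label{e:XY}
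\begin{aligned}
dX_t&=X_t(\mu\cdot\alpha-aX_t-cY_t)\,dt+X_t\,dW^1_t,\\
dY_t&=Y_t(\mu\cdot\beta-cX_t-bY_t)\,dt+Y_t\,dW^2_t.
\end{aligned}
\end{equation}
The monomorphic process $\bar X$ solves the first equation with $Y\equiv0$. In terms of the stochastic growth rates $r_\alpha:=\alpha\cdot(\mu-\Sigma\alpha/2)$ and $r_\beta:=\beta\cdot(\mu-\Sigma\beta/2)$, the \textbf{invasion rates} are
\begin{equation}\label{e:I}
\I(\alpha,\beta):=r_\beta-\frac ca\max(r_\alpha,0),\qquad
\I(\beta,\alpha):=r_\alpha-\frac cb\max(r_\beta,0).
\end{equation}
Biologically, $\I(\alpha,\beta)$ is the growth rate of a rare morph $\beta$ in a resident population playing $\alpha$. We use only the formulas \eqref{e:I}.

Write $r:=(r_\alpha,r_\beta)$ and $e^z:=(e^{z_1},e^{z_2})$. By It\^o's formula, \eqref{e:XY} is equivalent to the following equation for $Z:=(\log X,\log Y)$:
\begin{equation}\label{e:Z}
Z_t=z+\int_0^tF(Z_s)\,ds+W_t,\qquad F(z):=r-Ae^z.
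\end{equation}
For each continuous path $W$, this is an ordinary differential equation for $Z-W$. Its solution $Z_t=\phi_t(z)$ exists for all time: since $F\le r$ coordinatewise, $Z$ is bounded above on bounded time intervals, and therefore $F(Z)$ is bounded on them. By smooth dependence on initial conditions, $\phi_t(z)-W_t$ is continuously differentiable in $(t,z)$. In particular, the transition semigroup $(P_t)_{t\ge0}$ of the Markov process $Z$ preserves bounded continuous functions.

The next proposition is the only place where the coexistence proof uses the invasion rates. It involves the function
\[
D(z,z'):=\sum_{i=1}^2(z_i-z_i')(e^{z_i}-e^{z_i'}).
\]
The $i$-th summand is nonnegative and, for fixed $z'$, tends to infinity as $z_i\to\pm\infty$. Thus $D(\cdot,z')$ has compact sublevel sets.

\begin{proposition}\label{P:key}
Let $\I(\alpha,\beta)$ and $\I(\beta,\alpha)$ be positive. Then $A$ is positive definite, $F(z^*)=0$ for some $z^*\in\R^2$, and
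\begin{equation}\label{e:key}
(z-z')\cdot A^{-1}\bigl(F(z)-F(z')\bigr)=-D(z,z')\qquad\text{for all }z,z'\in\R^2.
\end{equation}
Consequently, in the norm $\|z\|:=(z\cdot A^{-1}z)^{1/2}$,
\begin{equation}\label{e:contract}
\frac{d}{dt}\|\phi_t(z)-\phi_t(z')\|^2=-2D\bigl(\phi_t(z),\phi_t(z')\bigr)\le0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:I} we have $r_\alpha,r_\beta>0$, $ar_\beta>cr_\alpha$ and $br_\alpha>cr_\beta$. Multiplying the last two inequalities gives $ab>c^2$, so $A$ is positive definite. The vector
\[
A^{-1}r=\frac{1}{ab-c^2}\bigl(b\,\I(\beta,\alpha),\ a\,\I(\alpha,\beta)\bigr)
\]
has positive coordinates, so it equals $e^{z^*}$ for some $z^*$, and $F(z^*)=0$. Identity \eqref{e:key} holds because $A^{-1}(F(z)-F(z'))=-(e^z-e^{z'})$. It implies \eqref{e:contract} because $W$ cancels from the difference of two solutions of \eqref{e:Z}.
\end{proof}

\section{Exclusion and protected polymorphisms}

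We begin with a resident that persists on its own and cannot be invaded. The following theorem, proved in Appendix~A, says that its competitor dies out however abundant it is at first. It contains Theorem~4.1 of \citet{EHS15} and makes no assumption on $\Sigma$.

\begin{theorem}\label{T:exclusion}
Let $r_\alpha>0$ and $\I(\alpha,\beta)<0$. Then $\bar X$ has a unique stationary distribution $\rho$ on $(0,\infty)$. From every initial state $(x,y)\in\R_{++}^2$, we have $t^{-1}\log Y_t\to\I(\alpha,\beta)$ almost surely, and the law of $(X_t,Y_t)$ converges weakly to $\rho\otimes\delta_0$. In particular, so do the averages
\[
\frac1t\int_0^t\Pr^{(x,y)}\{(X_s,Y_s)\in\cdot\}\,ds.
\]
\end{theorem}

When both morphs can invade, a stationary density requires some noise. Call the model \textbf{exceptional} if one of the following holds:
\begin{itemize}
\item[(E1)] $W^1$ and $W^2$ both vanish identically;
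\item[(E2)] one of them vanishes identically and $c=0$;
\item[(E3)] $W^1=W^2$ and $r_\alpha=r_\beta$.
\end{itemize}
In \citet{EHS15}, the correlation of $W^1$ and $W^2$ is defined and is assumed to differ from $1$, so their model is never exceptional. The next theorem therefore contains their Theorem~4.2. It is proved in Appendix~B when $C$ is invertible, and Appendix~C supplies the remaining cases. We write $\dTV(\nu,\nu'):=\sup_B|\nu(B)-\nu'(B)|$.

\begin{theorem}\label{T:coexistence}
Let $\I(\alpha,\beta)$ and $\I(\beta,\alpha)$ be positive, and assume that the model is not exceptional. Then $(X,Y)$ has exactly one stationary distribution $\pi$ on $\R_{++}^2$, and $\pi$ has a Lebesgue density. For every initial distribution $q$ on $\R_{++}^2$,
\begin{equation}\label{e:TV}
\lim_{t\to\infty}\dTV\bigl(\Pr^q\{(X_t,Y_t)\in\cdot\},\pi\bigr)=0,
\end{equation}
and for every bounded measurable $f:\R_{++}^2\to\R$,
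\begin{equation}\label{e:LLN}
\lim_{t\to\infty}\frac1t\int_0^tf(X_s,Y_s)\,ds=\int f\,d\pi\qquad\Pr^q\text{-almost surely}.
\end{equation}
\end{theorem}

\begin{remark}
The conclusion fails in every exceptional case, because the process $Z$ started at $z^*$ then stays on a line and cannot converge in total variation to a law with a density. Under (E1) it is constant, and under (E2) one of its coordinates is constant. Under (E3), both $W_t$ and $F(z^*+(u,u))=(1-e^u)r$ are multiples of $(1,1)$, so $Z$ stays on the line $z^*+\R(1,1)$.
\end{remark}

\section{Discussion}

In this proof, mutual invasibility serves only to make $A$ positive definite and to place the equilibrium $p:=A^{-1}r$ inside the quadrant. It is instructive to see why no bound on the size of the noise is needed. The classical Lyapunov function for Lotka--Volterra equations is Volterra's function $\sum_i(x_i-p_i\log x_i)$. Its drift under \eqref{e:XY} at the state $x=(x_1,x_2)$ is
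\[
-(x-p)\cdot A(x-p)+\tfrac12(C_{11}x_1+C_{22}x_2).
\]
This has a finite limit as a morph becomes rare, and strong noise can make the limit positive. The drift of $\|z-z^*\|^2$ is instead $-2D(z,z^*)+\tr(A^{-1}C)$. Here the noise contributes a constant, while the restoring term grows without bound when either morph becomes very rare or very abundant. One estimate thus controls both extinction and outbreaks.

Nothing in Appendix~B depends on there being two morphs. It applies to any finite number of them, provided that $A$ and $C$ are positive definite and $A^{-1}r$ has positive coordinates. This gives a direct proof of coexistence in the symmetric competitive case of the criterion of \citet{RO26}. The method does depend on the symmetry of $A$ and on the noise being additive in logarithmic coordinates. It also does not give the exponential rate of convergence of \citet{HN18}, which is not part of the theorem of \citet{EHS15}. It would be interesting to know whether a similar norm exists when individuals move between patches at a finite rate.

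\appendix

\section{Proof of Theorem~\ref{T:exclusion}}

We solve the equation for $X$ with $Y$ regarded as given. Put
\[
G_t:=r_\alpha t+W^1_t,\qquad H_t:=\exp\Bigl(G_t-c\int_0^tY_s\,ds\Bigr).
\]
The first coordinate of \eqref{e:Z} says that $X_t\exp(a\int_0^tX_s\,ds)=xH_t$. Integrating gives $\exp(a\int_0^tX_s\,ds)=1+ax\int_0^tH_s\,ds$. Hence, for $t>0$,
\begin{equation}\label{e:logistic}
X_t=\frac{H_t}{x^{-1}+a\int_0^tH_s\,ds}\ \le\ R_t:=\frac{e^{G_t}}{a\int_0^te^{G_s}\,ds},
\end{equation}
where the inequality holds because $H_s/H_t\ge e^{G_s-G_t}$ for $s\le t$.

Work on the almost sure event that $W_t/t\to0$. Since $G_t/t\to r_\alpha>0$, we also have $t^{-1}\log\int_0^te^{G_s}\,ds\to r_\alpha$, and so $t^{-1}\log R_t\to0$. Eliminating $\int_0^tX_s\,ds$ between the two coordinates of \eqref{e:Z} gives
\begin{equation}\label{e:eliminate}
\log\frac{Y_t}{y}=\frac ca\log\frac{X_t}{x}+\I(\alpha,\beta)\,t-\frac{ab-c^2}{a}\int_0^tY_s\,ds+W^2_t-\frac caW^1_t.
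\end{equation}
Because $X_t\le R_t$, $c\ge0$ and $ab\ge c^2$, it follows that $\limsup_{t\to\infty}t^{-1}\log Y_t\le\I(\alpha,\beta)<0$. Thus $\int_0^\infty Y_s\,ds<\infty$, and $H_te^{-G_t}$ tends to a positive limit. Since $\int_0^\infty e^{G_s}\,ds=\infty$, the ratio of the two denominators in \eqref{e:logistic} has the same limit. Therefore
\[
X_t/R_t\to1,
\]
and \eqref{e:eliminate} now shows that $t^{-1}\log Y_t\to\I(\alpha,\beta)$.

The process $(G_t-G_{t-s})_{0\le s\le t}$ has the same law as $(G_s)_{0\le s\le t}$. Hence $1/R_t$ has the law of $a\int_0^te^{-G_s}\,ds$, which increases almost surely to a limit in $(0,\infty)$. Let $\rho$ be the law of the reciprocal of that limit. By Slutsky's lemma, the law of $(X_t,Y_t)$ converges weakly to $\rho\otimes\delta_0$.

It remains to identify $\rho$. The process $\bar X$ is given by the formula in \eqref{e:logistic} with $H=e^G$. So $\bar X_t$ is continuous in $x$, and $\bar X_t/R_t\to1$. Its semigroup $(\bar P_t)$ therefore preserves bounded continuous functions $f$ on $(0,\infty)$, and $\bar P_tf(x)\to\int f\,d\rho$ for every $x>0$. Applying this limit to $\bar P_uf$ shows that $\rho$ is stationary. Integrating it against any stationary distribution on $(0,\infty)$ shows that there is no other. \qed

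\section{Proof of Theorem~\ref{T:coexistence}}

The assertions of the theorem are unchanged by taking logarithms, so we prove them for $Z$ on $\R^2$. Both invasion rates are assumed positive from now on. We use Proposition~\ref{P:key} twice, first to construct a stationary distribution and then to show that the initial state is forgotten.

\begin{proposition}\label{P:existence}
For any covariance matrix $C$, the process $Z$ has a stationary distribution $\pi$ on $\R^2$.
\end{proposition}

\begin{proof}
Start $Z$ at $z^*$. By It\^o's formula, \eqref{e:key} and $F(z^*)=0$,
\[
\|Z_t-z^*\|^2+2\int_0^tD(Z_s,z^*)\,ds=t\tr(A^{-1}C)+2\int_0^t(Z_s-z^*)\cdot A^{-1}\,dW_s.
\]
Stop when $Z$ leaves a large ball, take expectations, drop the first term and let the radius tend to infinity. For the measures $\nu_t:=t^{-1}\int_0^tP_s(z^*,\cdot)\,ds$, this gives
\[
\int D(z,z^*)\,\nu_t(dz)\le\tfrac12\tr(A^{-1}C).
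\]
Since $D(\cdot,z^*)$ is nonnegative with compact sublevel sets, the $\nu_t$ are tight on $\R^2$. We finish with the Krylov--Bogoliubov argument. Let $\pi$ be a weak limit point of $\nu_t$ as $t\to\infty$. If $f$ is bounded and continuous, then so is $P_uf$, and $|\int(P_uf-f)\,d\nu_t|\le2u\sup|f|/t$. Hence $\pi P_u=\pi$ for all $u\ge0$.
\end{proof}

For the rest of this appendix, $C$ is invertible. We use Girsanov's theorem in the following form. If $(u_t)$ is bounded, continuous and adapted, then $W_t+\int_0^tu_s\,ds$, $0\le t\le T$, is a Brownian motion with covariance $C$ under the probability measure $\Q$ defined by
\begin{equation}\label{e:girsanov}
\frac{d\Q}{d\Pr}=\exp\Bigl(-\int_0^Tu_t\cdot C^{-1}\,dW_t-\frac12\int_0^Tu_t\cdot C^{-1}u_t\,dt\Bigr).
\end{equation}

\begin{proposition}\label{P:forget}
Choose $K>0$ such that $u\cdot C^{-1}u\le K^2\|u\|^2$ for all $u\in\R^2$. Then, for all $z,z'\in\R^2$ and $T>0$,
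\[
\dTV\bigl(P_T(z,\cdot),P_T(z',\cdot)\bigr)\le\frac{K\|z-z'\|}{2\sqrt T}.
\]
\end{proposition}

\begin{proof}
We slide the initial state from $z$ to $z'$ as time runs from $0$ to $T$. Put $v:=(z'-z)/T$ and $\eta_t:=\phi_t(z+tv)$. The chain rule, applied to the $C^1$ map $(t,z)\mapsto\phi_t(z)-W_t$, gives
\[
\eta_t=z+\int_0^tF(\eta_s)\,ds+W_t+\int_0^tu_s\,ds,
\]
where $u_s$ is the derivative of $\phi_s$ at $z+sv$ in the direction $v$. The process $u$ is continuous and adapted. By \eqref{e:contract}, the map $\phi_s$ is $1$-Lipschitz for $\|\cdot\|$, so $\|u_s\|\le\|v\|$.

Under the measure $\Q$ of \eqref{e:girsanov}, $\eta$ solves \eqref{e:Z} from $z$, driven by a Brownian motion with covariance $C$. So $\eta_T$ has law $P_T(z,\cdot)$ under $\Q$. Under $\Pr$, the variable $\eta_T=\phi_T(z')$ has law $P_T(z',\cdot)$. The distance between these laws is at most $\dTV(\Pr,\Q)$, and Pinsker's inequality gives
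\[
2\,\dTV(\Pr,\Q)^2\le\E\log\frac{d\Pr}{d\Q}=\frac12\,\E\int_0^Tu_t\cdot C^{-1}u_t\,dt\le\frac{K^2\|z-z'\|^2}{2T}.\qedhere
\]
\end{proof}

The theorem follows from these two propositions in three steps.

\smallskip
\emph{Step 1: convergence and uniqueness.} For any initial distribution $q$,
\[
\dTV(qP_t,\pi)=\dTV(qP_t,\pi P_t)\le\iint\dTV\bigl(P_t(z,\cdot),P_t(z',\cdot)\bigr)\,q(dz)\,\pi(dz').
\]
The right side tends to $0$ by Proposition~\ref{P:forget} and bounded convergence. This is \eqref{e:TV}. If $q$ is stationary, it forces $q=\pi$.

\smallskip
\emph{Step 2: time averages.} For bounded measurable $f$, let
\[
L:=\limsup_{t\to\infty}\frac1t\int_0^tf(Z_s)\,ds,\qquad h(z):=\E^zL.
\]
Under $\Pr^\pi$ the averages converge almost surely by Birkhoff's theorem, so $\int h\,d\pi=\E^\pi L=\int f\,d\pi$. Since $L$ is unchanged by time shifts, the Markov property gives
\[
\E^q[L\mid Z_s,\ s\le t]=h(Z_t).
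\]
In particular $h=P_th$ for all $t$, and \eqref{e:TV} shows that $h$ is the constant $\int f\,d\pi$. Letting $t\to\infty$ in the last display gives $L=\int f\,d\pi$, $\Pr^q$-almost surely, by martingale convergence. The same conclusion for $-f$ yields \eqref{e:LLN}.

\smallskip
\emph{Step 3: density.} Let $Z^{(k)}$ solve \eqref{e:Z} with $F$ replaced by a bounded Lipschitz function that agrees with $F$ on $\{\|z\|\le k\}$. By Girsanov's theorem, the law of $Z^{(k)}_1$ is equivalent to the nondegenerate Gaussian law of $z+W_1$. For a Lebesgue null Borel set $N$, we thus have
\[
P_1(z,N)\le\Pr^z\{Z_1\ne Z_1^{(k)}\}\le\Pr^z\Bigl\{\sup_{t\le1}\|Z_t\|\ge k\Bigr\}\longrightarrow0\qquad(k\to\infty).
\]
Hence $\pi(N)=\pi P_1(N)=0$. \qed

\section{Proof of Theorem~\ref{T:coexistence} for degenerate noise}

Suppose that $C$ is singular and the model is not exceptional. Then $W=\sigma B$ for a standard one-dimensional Brownian motion $B$ and a vector $\sigma=(\sigma_1,\sigma_2)\ne0$. Proposition~\ref{P:existence} still provides $\pi$, and uniqueness and Step~2 used only \eqref{e:TV}. It is therefore enough to prove \eqref{e:TV} and the existence of a density.

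We use H\"ormander's theorem in the following form \citep{Hor67,IK74}. Suppose that $F$ is smooth, that $dZ=F(Z)\,dt+\sigma\,dB$ does not explode, and that $\sigma$ and the vector fields obtained from it by repeated Lie brackets with $\sigma$ or $F$ span $\R^2$ at every point. Then $P_1(z,\cdot)$ has a Lebesgue density $p(z,z')$ that is jointly smooth in $(z,z')$.

To check the spanning condition, let $V_v(z):=A(v_1e^{z_1},v_2e^{z_2})^T$ for $v\in\R^2$. Since $A$ is invertible, $V_u$ and $V_v$ span $\R^2$ at every point whenever $u$ and $v$ are linearly independent. We have $F=r-V_{(1,1)}$, and $[u,V_v]=V_{(u_1v_1,u_2v_2)}$ for a constant field $u$. In particular $[\sigma,F]=-V_\sigma$. There are three cases.
\begin{itemize}
\item If $\sigma_1$ and $\sigma_2$ are nonzero and distinct, then $V_\sigma$ and $[\sigma,V_\sigma]=V_{(\sigma_1^2,\sigma_2^2)}$ span. This includes correlation $-1$.
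\item If $\sigma_1=\sigma_2$, then $r_\alpha\ne r_\beta$, so $V_\sigma$ and $[F,V_\sigma]=\sigma_1V_r$ span.
\item If one coordinate vanishes, say $\sigma_2=0$, then $c>0$, so $\sigma$ and $V_\sigma=\sigma_1e^{z_1}(a,c)^T$ span.
\end{itemize}
Thus $\pi=\pi P_1$ has a density. Moreover, by Scheff\'e's lemma, the bounded function $\Delta(z,z'):=\dTV(P_1(z,\cdot),P_1(z',\cdot))$ is continuous.

Now let $Z$ and $Z'$ be solutions driven by the same $W$, with initial states independent of $W$ and distributed according to $q$ and $\pi$. We claim that $Z_t-Z'_t\to0$ almost surely. By \eqref{e:contract}, $\|Z_t-Z_t'\|$ is nonincreasing and $\int_0^\infty D(Z_t,Z_t')\,dt<\infty$. On a path where the claim fails, there is therefore an $\epsilon>0$ such that at each time some coordinate of $Z_t-Z'_t$ has absolute value at least $\epsilon$. Then
\[
D(Z_t,Z_t')\ge\epsilon(1-e^{-\epsilon})\,m_t,
\]
where $m_t$ is the smaller coordinate of $e^{Z'_t}$. On such a path, $J_T:=\int_T^\infty m_t\,dt$ tends to $0$ as $T\to\infty$. But $Z'$ is stationary, so the variables $J_T$ all have the same law on $(0,\infty]$, and they tend to $0$ with probability zero. This proves the claim.

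Since $Z'_t$ has law $\pi$ for every $t$, the pair $(Z_t,Z'_t)$ converges in distribution to $(Z'_0,Z'_0)$. Hence
\[
\dTV(qP_{t+1},\pi)\le\E\,\Delta(Z_t,Z'_t)\longrightarrow\E\,\Delta(Z'_0,Z'_0)=0,
\]
which is \eqref{e:TV}. \qed

\end{document}
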